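\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{sit}[thm]{}

\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\p}{\partial}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ML}{\operatorname{ML}}

\title{Explicit group actions on del Pezzo cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kishimoto, Prokhorov and Zaidenberg proved that the anticanonical cone
over a smooth del Pezzo surface of degree $\ge 4$ carries additive
group actions, and that these have no nonconstant common invariant.
We give a short elementary proof in which the actions are written
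down. It rests on the identity $q^3G=G(qx,qy,qz)$ for a cubic form
$G$, and needs no polar cylinders.
\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section*{Introduction}

We work over $\C$ and write $\C_+$ for its additive group. Flenner and
Zaidenberg \cite[Question 2.22]{FZ} asked whether $\C_+$ can act
nontrivially on the affine cone over the Fermat cubic surface.
Cheltsov, Park and Won \cite{CPW} showed that it cannot, and that the
same holds for every smooth cubic surface. For del Pezzo surfaces of
higher degree the answer is the opposite. The purpose of this note is
to give a direct proof of that result.

\begin{thm}[{Kishimoto--Prokhorov--Zaidenberg \cite[Theorem 0.1]{KPZ1}}]
\label{main}
Let $X\subseteq\A^{d+1}$ be the affine cone over the anticanonical
model $Y\subseteq\PP^d$ of a smooth del Pezzo surface of degree $d$,
where $4\le d\le 9$. Then
\begin{enumerate}
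\item[(a)] $\C_+$ acts nontrivially on $X$;
\item[(b)] $\Aut(X)$ is infinite dimensional: $\C_+^n$ acts
effectively on $X$ for every $n$;
\item[(c)] the Makar-Limanov invariant $\ML(X)$ equals $\C$.
\end{enumerate}
\end{thm}

Here $\ML(X)$ consists of the regular functions fixed by every
$\C_+$-action on $X$. As in \cite[Theorem 3.26]{KPZ1}, we obtain (c)
in the stronger form where only homogeneous actions are allowed.

The proof of (a) in \cite{KPZ1} goes through a criterion, extended
later in \cite{KPZ2}. One finds an open cylinder in $Y$ whose
complement supports a pluri-anticanonical divisor, lifts it to a
principal cylinder in $X$, and multiplies the translation field by a
large power of an invariant. Part (c) is then proved by toric methods
for $d\ge6$, and for $d=5$ and $d=4$ by comparing the degenerate
members of pencils attached to several contractions $Y\to\PP^2$.
Theorem \ref{main} also follows from the flexibility of $X$, a
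stronger property which we do not treat. It was established in
\cite{AKZ} for $d\ge 6$, where $X$ is toric, and by Perepechko
\cite{Pe} for $d=4,5$. The latter proof uses the same criterion,
together with coverings of $Y$ by polar cylinders.

We work instead inside the polynomial ring $\C[x,y,z]$. If $Y$ is a
blowup of the plane, then $\cO(X)$ is generated by the cubics through
the centers of the blowup. Among them are $qx,qy,qz$, where $q=0$ is a
conic through the centers. This alone forces $\cO(X)$ to be stable
under $q^3\delta$ for every linear vector field $\delta$, which gives
(a) and (b). Part (c) takes a $3\times3$ determinant and, for $d=4$,
one substitution of variables. We use only the classical plane models
of del Pezzo surfaces and the correspondence between $\C_+$-actions
and locally nilpotent derivations. The cylinder criterion, toric
geometry and the normality of $X$ play no role.

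Several ingredients come from earlier work. The conic through the
centers is already used in \cite[Theorem 3.19]{KPZ1}, and the general
orbits of our actions lie over members of pencils of the kind
considered there. Changing the plane model in order to compute
$\ML(X)$ is also an idea of \cite{KPZ1}. Multiplying a derivation by
an invariant to make it regular is a standard device; for the related
lifting of derivations to affine modifications see
\cite[Corollary 2.3]{KZ}. The orthogonal group of a quadric appears in
a similar context in \cite[Section 5]{ST}. Finally, with $q$ in place
of $q^3$, our derivations are those whose exponential is Nagata's
automorphism of $\A^3$ \cite{Na}.

Section 1 fixes the notation. We prove parts (a) and (b) in Section 2,
and part (c) in Section 3.

\section{Coordinate rings of del Pezzo cones}

\subsection{Locally nilpotent derivations}

\begin{sit}\label{lnd}
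Let $X$ be an irreducible affine variety and $A=\cO(X)$. The
$\C_+$-actions on $X$ are exactly the maps $t\mapsto\exp(t\p)$, where
$\p$ is a locally nilpotent derivation of $A$, and the invariants of
such an action form the ring $\ker\p$; see \cite[Ch.~1]{Fr}.

Suppose that $\p\ne0$ and that $f\in\ker\p$ is nonconstant. The
derivations $p(f)\p$, $p\in\C[t]$, are locally nilpotent, commute with
each other, and are nonzero for $p\neq0$. So $p\mapsto\exp(p(f)\p)$
embeds the additive group $\C[t]$ in $\Aut(X)$, and the polynomials of
degree $<n$ give an effective regular action of $\C_+^n$. Thus such a
pair $(\p,f)$ suffices for (a) and (b).

If $A$ is graded, let $\ML^{(h)}(A)$ be the common kernel of its
homogeneous locally nilpotent derivations. This is a graded subalgebra
containing $\ML(X)$, and it is respected by isomorphisms of graded
algebras.
\end{sit}

\subsection{Plane models}

\begin{sit}\label{plane}
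Call a set $\Sigma\subseteq\PP^2$ \emph{admissible} if it consists of
at most five points, no three of them collinear. A smooth del Pezzo
surface $Y$ of degree $d\ge4$ is either $\PP^1\times\PP^1$ or the
blowup of an admissible set $\Sigma$ of $9-d$ points. In the second
case the anticanonical embedding is given by the space $V_\Sigma$ of
cubic forms vanishing on $\Sigma$; see \cite[Ch.~8]{Do}. In other
words, the equations of the cone $X$ are the polynomial relations
among the elements of a basis of $V_\Sigma$. Hence
\[
\cO(X)\simeq A_\Sigma:=\C[V_\Sigma]\subseteq\C[x,y,z].
\]
The $m$th graded piece of $A_\Sigma$ consists of forms of degree $3m$.
\end{sit}

\begin{sit}\label{conics}
Every admissible set $\Sigma$ lies on a smooth conic. Indeed, enlarge
$\Sigma$ to an admissible set of five points. Some conic passes
through them, and it is smooth because two lines contain at most four
of them. If $|\Sigma|\le4$, we can repeat this with the fifth point
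chosen off the first conic. So in that case $\Sigma$ lies on two
distinct smooth conics.
\end{sit}

\subsection{The quadric}

\begin{sit}\label{quadric}
For $Y=\PP^1\times\PP^1$ the theorem is immediate. The ring $\cO(X)$
is spanned by the forms of bidegree $(2m,2m)$, $m\ge0$, in
$(u_0,u_1;v_0,v_1)$. The locally nilpotent derivations
$u_0\,\p/\p u_1$ and $u_1\,\p/\p u_0$ preserve the bidegree and are
nonzero on $\cO(X)$. The first kills $u_0^2v_0^2$, so (a) and (b)
follow from \ref{lnd}. A nonzero form killed by both does not involve
$u_0,u_1$, and so has $m=0$. Hence $\ML^{(h)}(\cO(X))=\C$.

From now on $\cO(X)=A_\Sigma$ with $\Sigma$ admissible.
\end{sit}

\section{$\C_+$-actions attached to a conic}

Let $q$ be the equation of a smooth conic through $\Sigma$. Choose
coordinates in which $q=y^2-xz$, and put
\[
\delta_1=x\frac{\p}{\p y}+2y\frac{\p}{\p z},\qquad
\delta_2=z\frac{\p}{\p y}+2y\frac{\p}{\p x}.
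\]
These derivations of $\C[x,y,z]$ preserve degrees and kill $q$. Their
third powers kill $x,y,z$, so they are locally nilpotent.

\begin{prop}\label{key}
For $i=1,2$ the derivation $\p_i=q^3\delta_i$ restricts to a nonzero
homogeneous locally nilpotent derivation of $A_\Sigma$.
\end{prop}

\begin{proof}
The cubics $qx,qy,qz$ belong to $V_\Sigma$. For any $F\in V_\Sigma$
the polynomial $G=\delta_iF$ is a cubic form, so
\[
\p_iF=q^3G(x,y,z)=G(qx,qy,qz)\in A_\Sigma .
\]
Since $V_\Sigma$ generates $A_\Sigma$, the derivation $\p_i$ maps
$A_\Sigma$ to itself, and it is homogeneous. From $\delta_iq=0$ we get
$\p_i^n=q^{3n}\delta_i^n$, so $\p_i$ is locally nilpotent. Finally,
$\p_i(qy)=q^4\delta_iy\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(a),(b)]
The nonconstant element $q^3=q(qx,qy,qz)$ lies in $A_\Sigma$ and is
killed by $\p_1$. Apply \ref{lnd} to the pair $(\p_1,q^3)$.
\end{proof}

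The following example and remark are not used later.

\begin{exa}
Let $\Sigma=\{(1:\zeta:\zeta^2)\mid\zeta^5=1\}$. In the basis
\[
(x_0,\dots,x_4)=(qx,\ qy,\ qz,\ yz^2-x^3,\ z^3-x^2y)
\]
of $V_\Sigma$, the quartic cone $X\subseteq\A^5$ has the equations
\[
x_1x_3-x_0x_4=x_2^2,\qquad x_2x_3-x_1x_4=x_0^2 ,
\]
and $\p_1$ is the restriction to $X$ of the cubic vector field
\[
(x_1^2-x_0x_2)\Bigl(x_0\frac{\p}{\p x_1}+2x_1\frac{\p}{\p x_2}\Bigr)
+(x_0x_2^2+4x_1^2x_2)\frac{\p}{\p x_3}
+(6x_1x_2^2-x_0^3)\frac{\p}{\p x_4}.
\]
\end{exa}

\begin{rem}
The six points whose blowup is a smooth cubic surface do not lie on a
conic. So the construction stops at $d=4$, as it must by \cite{CPW}.
\end{rem}

\section{The Makar-Limanov invariant}

The two derivations attached to a conic leave only one candidate for a
common invariant.

\begin{lem}\label{inv}
Let $h\in\ML^{(h)}(A_\Sigma)$ be a nonzero form of degree $3m>0$, and
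let $q=0$ be any smooth conic through $\Sigma$. Then
$h^2=\lambda q^{3m}$ with $\lambda\in\C^*$. In particular, the zero
set of $h$ in $\PP^2$ is this conic.
\end{lem}

\begin{proof}
Take coordinates as in Section 2. By Proposition \ref{key} we have
$\delta_1h=\delta_2h=0$. The rational function $h^2/q^{3m}$ is
therefore killed by $\delta_1$ and $\delta_2$. Being homogeneous of
degree zero, it is also killed by the Euler field
$x\,\p/\p x+y\,\p/\p y+z\,\p/\p z$. The coefficients of these three
fields have determinant
\[
\begin{vmatrix}0&x&2y\\ 2y&z&0\\ x&y&z\end{vmatrix}=4yq\ne0 .
\]
So all partial derivatives of $h^2/q^{3m}$ vanish, and this function
is constant.
\end{proof}

The next result gives (c) and completes the proof of
Theorem \ref{main}.

\begin{thm}\label{ml}
For every admissible set $\Sigma$ we have $\ML^{(h)}(A_\Sigma)=\C$.
\end{thm}

\begin{proof}
Otherwise the graded algebra $\ML^{(h)}(A_\Sigma)$ contains a nonzero
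form $h$ of degree $3m>0$. By Lemma \ref{inv} only one smooth conic
$q=0$ passes through $\Sigma$. Hence $\Sigma$ has five points
$P_1,\dots,P_5$, by \ref{conics}.

We now apply the standard quadratic transformation. Choose new
coordinates with $P_1=(1:0:0)$, $P_2=(0:1:0)$ and $P_3=(0:0:1)$. Then
$q=ayz+bxz+cxy$, and all coordinates of $P_4$ and $P_5$ are nonzero.
Inverting these coordinates gives two distinct points $P_4',P_5'$ off
the coordinate lines. The set $\Sigma'=\{P_1,P_2,P_3,P_4',P_5'\}$ is
again admissible. Indeed, if $P_1,P_4',P_5'$ were collinear, then
$y/z$ would take equal values at $P_4'$ and $P_5'$, hence also at
$P_4$ and $P_5$, and $P_1,P_4,P_5$ would be collinear. The same
argument applies to $P_2$ and $P_3$.

For a homogeneous Laurent polynomial $F$ of degree $3k$ put
\[
F^*=(xyz)^{2k}\,F(1/x,1/y,1/z).
\]
This operation is a multiplicative involution, preserves degrees, and
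is linear in each degree. The cubics through $P_1,P_2,P_3$ are spanned
by the cubic monomials with all exponents at most $2$. The involution
permutes these monomials, since it replaces each exponent $e$ by
$2-e$. Moreover, $F^*(P_j')=0$ if and only if $F(P_j)=0$, for $j=4,5$.
So the involution maps $V_\Sigma$ onto $V_{\Sigma'}$ and defines an
isomorphism of graded algebras $A_\Sigma\simeq A_{\Sigma'}$.

It follows that $h^*\in\ML^{(h)}(A_{\Sigma'})$. By \ref{conics} and
Lemma \ref{inv} applied to $\Sigma'$, the zero set of $h^*$ is a
smooth conic. But $h^2=\lambda q^{3m}$ gives
\[
(h^*)^2=\lambda\,(xyz)^{4m}\Bigl(\frac{ax+by+cz}{xyz}\Bigr)^{3m}
=\lambda\,(xyz)^m(ax+by+cz)^{3m},
\]
whose zero set is a union of lines. This is a contradiction.
\end{proof}

\begin{thebibliography}{KPZ2}

\bibitem[AKZ]{AKZ} I.~Arzhantsev, K.~Kuyumzhiyan, M.~Zaidenberg,
\emph{Flag varieties, toric varieties, and suspensions: three
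instances of infinite transitivity}, Sb. Math. 203 (2012), 923--949.

\bibitem[CPW]{CPW} I.~Cheltsov, J.~Park, J.~Won, \emph{Affine cones
over smooth cubic surfaces}, J. Eur. Math. Soc. 18 (2016), 1537--1564.

\bibitem[Do]{Do} I.~Dolgachev, \emph{Classical Algebraic Geometry: A
Modern View}, Cambridge University Press, 2012.

\bibitem[FZ]{FZ} H.~Flenner, M.~Zaidenberg, \emph{Rational curves and
rational singularities}, Math. Z. 244 (2003), 549--575.

\bibitem[Fr]{Fr} G.~Freudenburg, \emph{Algebraic Theory of Locally
Nilpotent Derivations}, 2nd ed., Encyclopaedia Math. Sci. 136,
Springer, 2017.

\bibitem[KZ]{KZ} S.~Kaliman, M.~Zaidenberg, \emph{Affine modifications
and affine hypersurfaces with a very transitive automorphism group},
Transform. Groups 4 (1999), 53--95.

\bibitem[KPZ1]{KPZ1} T.~Kishimoto, Yu.~Prokhorov, M.~Zaidenberg,
\emph{Group actions on affine cones}, in: Affine Algebraic Geometry,
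CRM Proc. Lecture Notes 54, Amer. Math. Soc., 2011, 123--163.
Numbering follows arXiv:0905.4647.

\bibitem[KPZ2]{KPZ2} T.~Kishimoto, Yu.~Prokhorov, M.~Zaidenberg,
\emph{$\mathbb G_a$-actions on affine cones}, Transform. Groups 18
(2013), 1137--1153.

\bibitem[Na]{Na} M.~Nagata, \emph{On Automorphism Group of $k[x,y]$},
Lectures in Math. 5, Kyoto University, Kinokuniya, Tokyo, 1972.

\bibitem[Pe]{Pe} A.~Perepechko, \emph{Flexibility of affine cones over
del Pezzo surfaces of degree 4 and 5}, Funct. Anal. Appl. 47 (2013),
284--289.

\bibitem[ST]{ST} K.~Shakhmatov, H.~L.~Truong, \emph{Flexibility of
affine cones over a smooth complete intersection of two quadrics},
arXiv:2512.05219.

\end{thebibliography}

\end{document}
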